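\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{center}
{\Large\bf Asymptotics for Toeplitz determinants\\[1mm]
with almost periodic discontinuities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
This paper is about Toeplitz determinants whose symbol oscillates infinitely
often near a point. We obtain their asymptotics, constant factor included, for
almost periodic discontinuities with Diophantine frequencies, on the circle and
on an arc, and in the presence of Fisher--Hartwig singularities.

For an integrable $f\ge0$ on the unit circle, with Fourier coefficients $f_k$, write
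\[
D_n(f)=\det(f_{j-k})_{j,k=0}^{n-1},\qquad H(f)=\exp(\ln f)_0 .
\]
If $\ln f$ is smooth, the strong Szeg\H o theorem \cite{gs} says that
\be\label{S}
D_n(f)\sim H(f)^n\exp\sum_{k\ge1}k|(\ln f)_k|^2,\qquad n\to\infty .
\ee
Singularities of the kind considered by Fisher and Hartwig \cite{fh} add powers
of $n$. A factor $|2\sin((\theta-\theta_r)/2)|^{2\alpha_r}$ gives $n^{\alpha_r^2}$
(Widom \cite{w73}), and a jump of $\ln f$ by $2\pi\nu$ gives $n^{\nu^2}$
(Basor \cite{b78}). The constants are expressed through Barnes' function $G$;
see \cite{bs,e,dik} for the general theory. For symmetric symbols supported on an
arc, the analogue of (\ref{S}) is due to Widom \cite{w71}, and root singularities
were included by Krasovsky \cite{k}.

In the theory of Toeplitz operators, the next class after piecewise continuous
symbols is that of symbols with \emph{almost periodic discontinuities}. Near
$\theta=0$ they behave like an almost periodic function of $\cot(\theta/2)$, the
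prototype being $\exp\frac{z+1}{z-1}$. Their Fredholm theory goes back to Gohberg
and Feldman \cite{gf}, Coburn and Douglas \cite{cd}, and Sarason \cite{sa}; see
the survey \cite{bg}. We know of no counterpart of (\ref{S}) for them. The
coefficients $(\ln f)_k$ now decay only like $k^{-3/4}$, so these symbols also lie
outside the class $(\ln f)_k=O(1/k)$ recently studied by Bradinoff and Duits
\cite{bd}.

Let $a$ be a positive $C^\infty$ function on the torus
$\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Let $\omega\in\mathbb R^d$ be
Diophantine, that is, $|m\cdot\omega|\ge C^{-1}|m|^{-C}$ for all
$m\in\mathbb Z^d\setminus\{0\}$ and some $C$. This holds for almost every
$\omega$, and for every $\omega\ne0$ in the periodic case $d=1$. Put
\be\label{f}
f(\theta)=a(\omega\tau(\theta)),\qquad \tau(\theta)=-\tfrac12\cot\tfrac\theta2 .
\ee
We label the characters $e_\la$ of $\mathbb T^d$ by the frequencies
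$\la=m\cdot\omega$. These form a group $\Lambda$, dense in $\mathbb R$ when $d>1$,
over which all Greek summation indices run. Consider the prediction error
\be\label{h}
h(x)=\inf_{c}\int_{\mathbb T^d}\Big|1+\sum_{0<\la<x}c_\la e_\la\Big|^2a,
\qquad x>0
\ee
(with normalized Haar measure), and its jumps
\[
\nu_\la=\frac1{2\pi}\ln\frac{h(\la)}{h(\la+0)}\ge0,\qquad \la\in\Lambda,\quad\la>0 .
\]
They decrease faster than any power of $|m|$. Our main result is that, as
$n\to\infty$,
\be\label{main}
\begin{split}
D_n(f)\sim H(f)^n\exp\Big\{4\sqrt n\sum_{\la>0}\nu_\la\sqrt\la\Big\}
&\prod_{\la>0}\big(8\sqrt{n\la}\big)^{\nu_\la^2}\,|G(1+i\nu_\la)|^2\\
\times&\prod_{0<\la<\mu}
\bigg(\frac{\sqrt\mu+\sqrt\la}{\sqrt\mu-\sqrt\la}\bigg)^{4\nu_\la\nu_\mu}.
\end{split}
\ee

Thus a single discontinuity produces a stretched exponential and, in general,
infinitely many interacting factors of Fisher--Hartwig type. In contrast with
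the Fisher--Hartwig case, the growing corrections are not quadratic in $\ln f$.
For $d=1$, $\omega>0$, they involve all the Toeplitz determinants of $a$ itself:
\[
e^{-2\pi\nu_{j\omega}}=\frac{D_{j-1}(a)D_{j+1}(a)}{D_j(a)^2},\qquad j=1,2,\dots
\]
For example, if $f(\theta)=1+t^2-2t\cos\cot(\theta/2)$, $0<t<1$, then $\omega=2$ and
\[
e^{-2\pi\nu_{2j}}=(1-t^{2j})(1-t^{2j+4})/(1-t^{2j+2})^2 .
\]

Several singularities combine as follows. For real integrable $u,v$ with disjoint
singular supports let
\[
[u,v]=\lim_{r\uparrow1}\sum_{k\in\mathbb Z}|k|r^{|k|}u_kv_{-k}.
\]
Let $f_1,\dots,f_R$ be symbols of the form (\ref{f}), each with its own
$d,a,\omega$, rotated so that the discontinuities are at distinct points
$\theta_1,\dots,\theta_R$. Let $f_0$ be positive and $C^\infty$ near these points,
with $f_0$ and $f_0^{-\delta}$ integrable for some $\delta>0$. For instance, $f_0$
may have root singularities and jumps elsewhere. Then
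\be\label{circle}
D_n(f_0f_1\cdots f_R)\sim\prod_{r=0}^RD_n(f_r)\prod_{0\le r<s\le R}
\exp[\ln f_r,\ln f_s].
\ee

Now consider symbols on the arc $\alpha\le\varphi\le2\pi-\alpha$, symmetric under
$\varphi\mapsto2\pi-\varphi$. Such a symbol $f$ is carried to the circle by
$F(\theta)=f(2\arccos(\gamma\cos\frac\theta2))$, $\gamma=\cos\frac\alpha2$. Let
$f_0$ be a positive $C^\infty$ function on the arc times root singularities, as in
\cite{k}, and let $F_0$ correspond to it. Suppose that $g=f_1\cdots f_R$ is even,
and that the $\theta_r$ differ from $0$ and from the singular points of $F_0$. Then,
for the symbol $f$ on the arc with $F=F_0g$,
\be\label{arc}
D_n(f)\sim D_n(f_0)\,D_n(g)\exp[\ln F_0,\ln g].
\ee
The first factor is given in \cite{k}, and the second by (\ref{main}) and
(\ref{circle}). We do not treat complex or vanishing $a$, non-Diophantine $\omega$,
or different functions $a$ on the two sides of a discontinuity.

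To prove (\ref{main}) we may assume $\int\ln a=0$, and we do so from now on.
Let $\ell_k(x)=e^{-x/2}L_k(x)$ be the Laguerre functions, and set
\[
\Delta_n(h)=\det\Big(\int_0^\infty\ell_j\ell_k\,h\,dx\Big)_{j,k=0}^{n-1},\qquad
L(x,y)=\ln\Big|\frac{\sqrt x+\sqrt y}{\sqrt x-\sqrt y}\Big|,
\]
\[
\mathcal E(\nu,y)=4\nu\sqrt y+\nu^2\ln(8\sqrt y)+2\ln|G(1+i\nu)| .
\]
Formula (\ref{main}) follows from the two relations
\begin{align}
\ln\Delta_n(h)&=\sum_{\la>0}\mathcal E(\nu_\la,n\la)
+2\sum_{0<\la<\mu}\nu_\la\nu_\mu L(\la,\mu)+o(1),\label{lag}\\
\ln\frac{D_n(f)}{H(f)^n\Delta_n(h)}&=2\sum_{0<\la<\mu}\nu_\la\nu_\mu L(\la,\mu)+o(1).
\label{ratio}
\end{align}
The weight $h$ may have a dense set of jumps. We deduce (\ref{lag}) from the
asymptotics of the Bessel determinant with finitely many jumps, found by Bothner,
Its, and Prokhorov \cite{bip} for one jump and by Charlier \cite{ch} for several.
The main work is (\ref{ratio}). We factor the Toeplitz operator into triangular
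operators and multiplication by $h$. The ratio is then determined by
neighbourhoods of size $n^{-1/2}$ of the points of $\Lambda$, and the limiting
problem can be solved exactly.

\section{Factorization of the Toeplitz operator}
For $\la=m\cdot\omega$ put $\br\la=1+|m|$. A family of numbers is \emph{rapidly
decreasing} if it is $O(\br\la^{-k})$ for every $k$, in each of its indices. By the
Diophantine condition, $|\la|^{\pm1}\le C\br\la^C$ for $\la\neq0$. Constants $C$
never depend on $n$.

Let $z=(p-\frac12)/(p+\frac12)$, so that $p=-i\tau$ when $z=e^{i\theta}$. The
Laplace transform of $\ell_k$ is $z^k/(p+\frac12)$. We identify the Hardy space
with $L^2(0,\infty)$ by $z^k\leftrightarrow\ell_k$. For $\la\ge0$, the Toeplitz
operator with symbol $e^{-i\la\tau}$ becomes the shift $(S_\la g)(x)=g(x+\la)$.
For a smooth $b=\sum b_\la e_\la$, the symbol $b(\omega\tau)$ therefore gives the operator
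\[
T(b)=\sum_{\la\ge0}b_{-\la}S_\la+\sum_{\la>0}b_\la S_\la^* .
\]
Let $P$ be the orthogonal projection onto the span of $\ell_0,\dots,\ell_{n-1}$,
let $Q=I-P$, and let $\chi_y$ be the indicator of $(0,y]$, with $\chi_y=0$ for
$y\le0$. Determinants and inverses of operators $PAP$ are taken on $\Ran P$. Thus
$D_n(f)=\det PT(a)P$.

Write $(u,v)=\int u\bar v a$. For $0<x\le\infty$ let
$q_x=\sum_{0\le\la<x}c_\la(x)e_\la$, $c_0=1$, be the minimizer in (\ref{h}). It is
characterized by
\be\label{orth}
(q_x,e_\la)=0\quad(0<\la<x),\qquad\text{and then}\quad (q_x,e_0)=(q_x,q_x)=h(x).
\ee
The function $s=\exp\sum_{\la>0}(\ln a)_\la e_\la$ is smooth, $a=|s|^2$, and
(\ref{orth}) shows that $q_\infty=1/s$, $h(\infty)=1$, as in the prediction theory of
Helson and Lowdenslager \cite{hl}. In particular $h\ge1$.

For $X\subset\Lambda$ let $T_X=(a_{\la-\mu})_{\la,\mu\in X}$. Translating $a$ by
$t\in\mathbb T^d$ conjugates $T_X$ by the diagonal matrix $(e_\la(t))$. The result
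is smooth in $t$ in operator norm, uniformly in $X$, and so is its inverse, since
$T_X\ge\min a$. Hence $|(T_X^{-1})_{\la\mu}|\le C_k\br{\la-\mu}^{-k}$ for all $X$.
By (\ref{orth}), $c(x)/h(x)=T_{[0,x)}^{-1}\delta_0$. If $x<x'\le\infty$, then
$T_{[0,x')}$ takes this vector to $\delta_0$ plus a rapidly decreasing vector
supported in $[x,x')$. It follows that
\[
|h(x')-h(x)|+\br\la^k|c_\la(x')-c_\la(x)|\le C_k\sum_{x\le\mu<x'}\br\mu^{-k}.
\]
The same argument shows that $q_{x+0}$ and $h(x+0)$, $x\ge0$, solve (\ref{h}) with
$0<\la\le x$. So $h$ and $c_\la$ are pure jump functions:
\be\label{jumps}
\ln h=2\pi\sum_{\mu>0}\nu_\mu\chi_\mu,\qquad
c_\la=(1/s)_\la+\sum_{\mu>0}c_{\la\mu}\chi_\mu,
\ee
with rapidly decreasing $\nu_\mu$ and $c_{\la\mu}$.

Put $\Phi=\sum_{\la\ge0}S_\la\bar c_\la$. By (\ref{orth}), $T(a)\Phi$ has the form
$h+\sum_{\ka>0}S_\ka^*r_\ka$, with functions $r_\ka$ satisfying
$\sum\|r_\ka\|_\infty<\infty$. Then $\Phi^*T(a)\Phi$ has this form too. It is
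self-adjoint, so the sum vanishes (conjugate by $e^{itx}$ and compare frequencies
in $t$). Thus
\be\label{chol}
\Phi^*T(a)\Phi=h .
\ee

Let $\mathcal A$ be the set of sums $N=\sum_{\mu,\la>0}N_{\mu\la}\chi_\mu S_\la$
for which all the norms $\|N\|_{(k)}=\sum|N_{\mu\la}|\br\mu^k\br\la^k$ are finite.
Since $S_\la\chi_\mu=\chi_{\mu-\la}S_\la$, (\ref{jumps}) gives $T(\bar s)\Phi=I+N$
with $N\in\mathcal A$. A product of factors $\chi_{\mu_i}S_{\la_i}$ equals
$\chi_\mu S_\la$ with
\[
\la=\sum_i\la_i,\qquad \mu=\min_i(\mu_i-\la_1-\dots-\la_{i-1}),
\]
so $\br\mu\br\la\le\prod\br{\mu_i}^2\br{\la_i}^2$. Split $N$ into a finite sum
$N'$ and a remainder of $(2k)$-norm less than $\frac12$. There is $K$ such that
every product with more than $K$ factors from $N'$ vanishes. Hence
$\|N^j\|_{(k)}\le Cj^K2^{-j}$, and the series $B=-\ln(I+N)$ converges in
$\mathcal A$. We arrive at
\be\label{fact}
\Phi^{-1}=e^BT(\bar s),\qquad T(a)=T(s)\,e^{B^*}he^B\,T(\bar s),\qquad B\in\mathcal A .
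\ee

In the basis $\ell_k$ the operator $T(s)$ is lower triangular, and its diagonal
entries have modulus $H(f)^{1/2}$. Removing the outer factors, as Basor and Helton
do in \cite{bh}, we obtain the exact formula
\be\label{exact}
D_n(f)=H(f)^n\det Pe^{B^*}he^BP .
\ee

\section{The determinant $\Delta_n(h)$}
In this section we prove (\ref{lag}), together with the estimates for $P$ that
are needed for (\ref{ratio}). Let $n\ge2$. On the line $p=\sigma+i\xi$, $\sigma>0$, put
$r=|p+\frac12|$. Then
\be\label{line}
|z|^2,\ |e^{-1/p}|^2\le e^{-2\sigma/r^2},\qquad
\int e^{-n\sigma/r^2}r^{-2k}d\xi\le C(n\sigma)^{1/2-k},\quad k=1,2,3,
\ee
because the integrand is at most $C\min((n\sigma)^{-k},\xi^{-2k})$. The function
$m_n=n(\ell_n-\ell_{n-1})$ has Laplace transform $-nz^{n-1}/(p+\frac12)^2$.
Plancherel's theorem with $\sigma=1/y$ gives, for all $y>0$,
\be\label{L2}
\int_0^y\ell_n^2\le Cn^{-1/2}y^{1/2},\qquad \int_0^ym_n^2\le Cn^{1/2}y^{3/2}.
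\ee
By dyadic summation, $\int_y^\infty\ell_n^2x^{-2}dx\le Cn^{-1/2}y^{-3/2}$ and
$\int_y^\infty m_n^2x^{-2}dx\le Cn^{1/2}y^{-1/2}$. The Christoffel--Darboux formula
for the kernel of $P$ reads
\[
P(x,x')=\frac{\ell_n(x)m_n(x')-m_n(x)\ell_n(x')}{x-x'} .
\]
For $0<y<y'$ let $Y(y,y')=\chi_yP(1-\chi_{y'})$. Expanding $1/(x'-x)$ in powers of
$x/x'$, we find
\be\label{Y}
Y(y,y')=\sum_{k\ge0}Y_k,\quad \operatorname{rank}Y_k\le2,\quad\|Y_k\|\le C(y/y')^k,
\qquad \|Y(y,y')\|_1\le\frac{Cy'}{y'-y}.
\ee
Here $\|\cdot\|_1$ is the trace norm; $\|\cdot\|_2$ will be the Hilbert--Schmidt norm.

Next, for $\mu,\la>0$,
\be\label{trace}
|\tr P\chi_\mu S_\la|\le C(\mu+\la)/\la,\qquad \lim_{n\to\infty}\tr P\chi_\mu S_\la=0 .
\ee
Indeed, the trace is $\int_0^\mu P(x+\la,x)dx$. The bound follows from (\ref{L2}),
which also shows that $(0,\varepsilon)$ contributes $O(\varepsilon^{1/4})$. On
$[\varepsilon,\mu]$ we apply Fej\'er's formula (\cite{sz}, Theorem 8.22.1) to
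$\ell_n$ and $m_n=-xe^{-x/2}L^{(1)}_{n-1}$. Up to $o(1)$, the integrand is a sum of
fixed smooth functions times $\exp\{2i\sqrt n(\pm\sqrt{x+\la}\pm\sqrt x)\}$, and the
integral tends to zero.

We now compare $P$ with the operator $P^B$ with kernel
$\int_0^nJ_0(2\sqrt{tx})J_0(2\sqrt{tx'})dt$. This is the Bessel kernel of order $0$
in the variable $4nx$. We claim that
\be\label{comp}
\|\chi_y(P-P^B)\chi_y\|_1\le Cy^{7/2}n^{-1/2},\qquad y\ge1 .
\ee
It suffices to estimate $e^{-\sigma x}(P-P^B)e^{-\sigma x}$ with $\sigma=1/y$, which
the Laplace transform carries to an operator on the line $\re p=\sigma$. There $P$
and $P^B$ have the kernels $(1-\vartheta(p)^n\overline{\vartheta(p')}{}^n)/(p+\bar p')$
with $\vartheta=z$ and $\vartheta=e^{-1/p}$, respectively. By telescoping, their
difference is $\sum_{k<n}\vartheta_kK\bar\vartheta_k$, where
$\vartheta_k=z^ke^{-(n-1-k)/p}$ and $K$ is the difference for $n=1$. Put
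$l=1/(p+\frac12)$, $\delta_t=e^{-t/p}/p-l$, and $\delta=\int_0^1\delta_tdt$. Then
\[
-K=\delta\otimes l+l\otimes\delta+\int_0^1\delta_t\otimes\delta_t\,dt,\qquad
|\delta_t|\le\frac C{\sigma r^2},\quad|\delta|\le\frac C{\sigma r^3},
\]
where $u\otimes v$ has kernel $u(p)\overline{v(p')}$. By (\ref{line}), each of the $n$
terms has trace norm at most $C\sigma^{-2}(n\sigma)^{-3/2}$. This proves (\ref{comp}).

In our scaling, Theorem 1.1 of \cite{ch} and its first corollary state the following. For
fixed distinct $y_1,\dots,y_k>0$, real $n\to\infty$, and uniformly for bounded real
$\nu_j$,
\be\label{ch}
\begin{split}
\ln\det\big(I+(e^{2\pi\sum\nu_j\chi_{y_j}}-1)P^B\big)
=\sum_j\mathcal E(\nu_j,ny_j)&+2\sum_{i<j}\nu_i\nu_jL(y_i,y_j)\\
&+O(n^{-1/2}\ln n).
\end{split}
\ee
Moreover, $\tr\chi_yP^B(1-\chi_{y'})P^B\to L(y,y')/(2\pi^2)$ for $y<y'$. Since
$\|Y(y,y')\|_2^2=\tr\chi_yP-\tr\chi_yP\chi_{y'}P$, the latter and (\ref{comp}) give
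\be\label{HS}
\|Y(y,y')\|_2^2\to L(y,y')/(2\pi^2).
\ee
Also, if $g\ge1$ and $g=1$ beyond $y$, then $\ln\Delta_n(g)=\ln\det(I+(g-1)P)$
changes by at most $\|g-1\|_\infty\|\chi_y(P-P^B)\chi_y\|_1$ when $P$ is replaced by
$P^B$.

Enumerate the positive elements $\la_k$ of $\Lambda$ so that $\br{\la_k}$ does not
decrease. Write $\nu_k=\nu_{\la_k}$, $g_k=\exp(2\pi\nu_k\chi_{\la_k})$, and
$h_k=g_1\cdots g_k$. By (\ref{jumps}),
$\ln\Delta_n(h)=\sum_k(\mathcal E(\nu_k,n\la_k)+\varepsilon_{nk}+\varepsilon'_{nk})$, where
\[
\varepsilon_{nk}=\ln\Delta_n(g_k)-\mathcal E(\nu_k,n\la_k),\qquad
\varepsilon'_{nk}=\ln\frac{\Delta_n(h_k)}{\Delta_n(h_{k-1})\Delta_n(g_k)} .
\]
By (\ref{comp}) and (\ref{ch}), $\varepsilon_{nk}\to0$ and
$\varepsilon'_{nk}\to2\sum_{j<k}\nu_j\nu_kL(\la_j,\la_k)$. It remains to find
summable majorants.

The Bessel determinant with one jump depends only on $\nu=\nu_k$ and $y=n\la_k$. Its
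logarithm lies between $0$ and $C\nu\tr\chi_{\la_k}P^B\le C\nu\sqrt y$. For $y\ge1$ it
therefore differs from $\mathcal E(\nu,y)$ by at most
$C\min(\nu\sqrt y,y^{-1/4})\le C\nu^{1/3}$. For $y<1$ the difference is at most
$C\nu(1+|\ln\la_k|)$. With (\ref{comp}), this gives
$|\varepsilon_{nk}|\le C\nu_k^{1/3}\br{\la_k}^C$.

The operators $Ph_kP$ and $Ph_{k-1}Pg_kP$ have positive determinants and inverses of
norm at most $1$. Hence $|\varepsilon'_{nk}|\le\|Ph_{k-1}Qg_kP\|_1$. Now
$h_{k-1}=1+\sum_{j<k}O(\nu_j)\chi_{\la_j}$ with constant coefficients, and
$P\chi_yQ\chi_{y'}P=PY(y,y')P$ for $y<y'$. By (\ref{Y}) and the Diophantine
condition, $|\varepsilon'_{nk}|\le C\nu_k\br{\la_k}^C$. Both majorants are summable,
and (\ref{lag}) follows.

\section{The ratio $D_n(f)/\Delta_n(h)$}
Here we prove (\ref{ratio}). Let $W_t=e^{tB^*}he^{tB}$. Differentiating
$\ln\det PW_tP$, writing $BP=PBP+QBP$, and using (\ref{exact}), we get
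\be\label{int}
\ln\frac{D_n(f)}{H(f)^n\Delta_n(h)}
=2\re\tr PB+2\re\int_0^1\tr\big[(PW_tP)^{-1}PW_t\,QBP\big]dt .
\ee
The first term tends to zero by (\ref{trace}), because $B\in\mathcal A$. We find the
limit of the second term and then evaluate it.

\medskip
\emph{Passage to the limit.} Let
\[
\mathcal M=L^2(0,\infty)\oplus\bigoplus_{\ka\in\Lambda,\ \ka>0}L^2(\mathbb R).
\]
We call the summands \emph{sheets}, label the first one by $\ka=0$, and denote the
variable on each of them by $u$. Choose finite sets increasing to
$\Lambda\cap[0,\infty)$, and numbers $u_n\to\infty$, so slowly that the intervals
$|x-\ka|<u_n/\sqrt n$ about the points of the $n$th set are disjoint. The
substitutions $u=\sqrt n(x-\ka)$ identify the functions in $L^2(0,\infty)$ supported
in these intervals with subspaces exhausting $\mathcal M$. Extend the identification
in any way to a unitary map $L^2(0,\infty)\to\mathcal M$.

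Our operators and their adjoints now have strong limits, which we mark by hats.
Clearly $\hat\chi_\mu$ is the projection onto the sheets $\ka<\mu$ and the part $u<0$
of the sheet $\mu$. The operator $\hat S_\la$ annihilates the sheets below $\la$ and
moves the sheet $\ka+\la$ to the sheet $\ka$, with restriction to $u>0$ if $\ka=0$.
Finally,
\be\label{Phat}
\hat P=\bigoplus P_\ka,\qquad P_0=I,\qquad P_\ka=\mathbf 1(|\eta|<\ka^{-1/2}),\qquad
\eta=-i\frac d{du}.
\ee
To see this, let $Z$ be the unitary operator on $L^2(\mathbb R)$ that multiplies the
Fourier transform by $z^n$, where $p=i\xi$. Then $Q=Z\mathbf 1_{x>0}Z^*$ is the
spectral projection for $(0,\infty)$ of
\[
ZxZ^*=x-\frac n{\xi^2+1/4}=\ka+\frac u{\sqrt n}-\frac1{\eta^2+1/(4n)} .
\]
This tends to $\ka-\eta^{-2}$ on functions of $u$ with Fourier transform in
$C_0^\infty(\mathbb R\setminus\{0\})$, a core for the limit. Zero is not an eigenvalue
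of the limit, so the spectral projections converge strongly (\cite{rs}, Section
VIII.7). This proves (\ref{Phat}). We write $Q_\ka=I-P_\ka$.

The key point is that $X=Q\chi_\mu S_\la P$ converges in trace norm. On
$L^2(\mathbb R)$, with $S_\la$ the translation, $X=Q\mathbf 1_{x<\mu}S_\la(I-Q)$, so that
\[
Z^*XZ=\mathbf 1_{x>0}\,Z^*\mathbf 1_{x<\mu}Z\,\mathbf 1_{x<-\la}\cdot S_\la .
\]
The reflection $x\mapsto\mu-x$ interchanges $Z$ and $Z^*$, and turns the operator
preceding $S_\la$ into $-Y(\mu,\mu+\la)$. Thus $X$ has the same singular values as
$Y(\mu,\mu+\la)$. Since $Q_\ka P_{\ka+\la}=0$, the strong limit $\hat X$ has just one
nonzero block, $Q_\mu\mathbf 1_{u<0}P_{\mu+\la}$. With $\Pi=\mathbf 1_{u>0}$, we have
for $0<\mu<\ka$
\be\label{HSmodel}
\|Q_\mu\Pi P_\ka\|_2^2=\frac1{4\pi^2}\int_{|\eta|>\mu^{-1/2}}\int_{|\eta'|<\ka^{-1/2}}
\frac{d\eta'\,d\eta}{(\eta-\eta')^2}=\frac{L(\mu,\ka)}{2\pi^2}.
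\ee
Comparison with (\ref{HS}) shows that $\|X\|_2\to\|\hat X\|_2$, hence
$\|X-\hat X\|_2\to0$. By (\ref{Y}) the singular values decay geometrically, uniformly
in $n$, so $\|X-\hat X\|_1\to0$. We also obtain
\be\label{TCmodel}
\|Q_\mu\Pi P_\ka\|_1\le C\ka/(\ka-\mu).
\ee

The bound (\ref{Y}) allows us to sum over the terms of $B$, so
$QBP\to\hat Q\hat B\hat P$ in trace norm. The operators $PW_tP+Q$ are uniformly
positive, so their inverses converge strongly. We may therefore put hats on all the
operators under the integral in (\ref{int}). For the rest of this section we work in
$\mathcal M$ and omit the hats.

\medskip
\emph{The limit as a determinant.} Call an operator \emph{lowering} if it maps each
sheet into the sum of the strictly lower ones. Suppose that $U^{\pm1}-I$ and
$(PUP)^{-1}-P$ are bounded and lowering, and that $QUP$ is of trace class. Then $U\Ran P$ is
the graph of the trace class operator $\Gamma=QUP(PUP)^{-1}$. We set
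\[
d(U)=\det\big[(PhP)^{-1}(P+\Gamma)^*h(P+\Gamma)\big].
\]
This number depends on $U$ only through the subspace $U\Ran P$. Along a path of such
operators, smooth in norm and with $QUP$ smooth in trace norm,
\be\label{dd}
\frac d{dt}\ln d(U)=2\re\tr\big[(PWP)^{-1}PWX\big],\qquad W=U^*hU,\quad X=QU^{-1}\dot UP .
\ee
Indeed, let $A=PUP$ and $E=P+\Gamma=UPA^{-1}$. Then $\dot E=(UX-EPUX)A^{-1}$, and
\[
\tr\big[(E^*hE)^{-1}E^*h\dot E\big]=\tr\big[(PWP)^{-1}PWX\big]-\tr\big[PUXA^{-1}\big].
\]
The last trace vanishes because the operator is lowering.

This applies to $U=e^{tB}$. We have $U=I+N$ with $N$ the limit of an element of
$\mathcal A$. The splitting of $N$ used in Section 2 shows that the Neumann series for
$(P+PNP)^{-1}$ converges, since $P$ now preserves each sheet. Consequently the limit of
(\ref{int}) is $\ln d(e^B)$.

Let us identify the subspace $e^B\Ran P$. A lowering matrix that does not depend on $u$
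maps $\Ran P$ into itself, because $P_\ka$ decreases with $\ka$. So (\ref{fact}) gives
$e^B\Ran P=\Phi^{-1}\Ran P$. The operator $\Phi$ acts pointwise in $u$. Denoting the basis
vector of the sheet $\ka$ by $e_\ka$, we have
\[
\Phi e_\ka=p_\ka:=e_\ka\bar q_{\ka+0}\quad(u>0),\qquad
\Phi e_\ka=p'_\ka:=e_\ka\bar q_\ka\quad(u<0).
\]
Define $\Phi'e_\ka=p'_\ka$ for all $u$, with $p'_0=e_0$. Both $\Phi'$ and its inverse
preserve $\Ran P$. Hence $d(e^B)=d(V)$, where $V=\Phi^{-1}\Phi'$. For $u<0$ we have
$V=I$. For $u>0$, by (\ref{chol}), $V_{\mu\ka}=(p'_\ka,p_\mu)/h(\mu+0)$.

Let $-b_\ka$ be the coefficient of $e_0$ in $p_\ka$, so $b_0=-1$. By (\ref{orth}),
$p_\ka$ is orthogonal to $e_\mu$ for $0\le\mu<\ka$, while $p'_\ka$ and $q_\ka$ are
orthogonal to $e_\mu$ for $0<\mu<\ka$. This gives the Szeg\H o recurrence
$p'_\ka=p_\ka+b_\ka q_\ka$ for $\ka>0$. Taking norms, we get
\[
\rho_\ka^2:=1-|b_\ka|^2=e^{-2\pi\nu_\ka}.
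\]
Taking the inner product with $p_\mu$, we get
$V_{\mu\ka}=-\bar b_\mu b_\ka h(\ka)/h(\mu+0)$ for $0\le\mu<\ka$.

Rescale the sheet $\ka$ by the constant $h(\ka)^{1/2}$, with $h(0)=h(0+0)$. This commutes
with $P$ and does not change $d$. Afterwards $h=\rho_\ka^2$ on the part $u>0$ of a sheet
$\ka>0$, and $h=1$ elsewhere. For $u>0$ the triangular matrix $R=h^{1/2}V$ has the entries
\be\label{R}
R_{00}=1,\qquad R_{\ka\ka}=\rho_\ka,\qquad
R_{\mu\ka}=-\bar b_\mu b_\ka\prod_{\mu<\la<\ka}\rho_\la\quad(0\le\mu<\ka).
\ee
Thus $d(V)$ is a function of the rapidly decreasing numbers $b_\ka$, $\ka>0$. Replace them by
zero outside a large finite set. By (\ref{R}) and (\ref{TCmodel}), $h$ and $V$ change
little in norm, and $QVP$ changes little in trace norm. So both $\ln d(V)$ and the right
side of (\ref{ratio}) change little. It is therefore enough to show that they are equal
when only finitely many $b_\ka$ are nonzero.

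\medskip
\emph{Evaluation.} The sheets with $b_\ka=0$ decouple. Let the others be
$0<\ka_1<\ka_2<\dots$, and label them $0,1,2,\dots$ The columns of $R$ are $R_0=e_0$ and
\[
R_j=\rho_je_j+b_jv_j,\qquad\text{where}\quad v_1=e_0,\quad v_{j+1}=\rho_jv_j-\bar b_je_j .
\]
By induction, $R_1,\dots,R_{k-1},v_k$ are orthonormal in $\ell^2$, and
\be\label{e0}
e_0=r_kv_k+\sum_{0<j<k}\bar\beta_jR_j,\qquad r_k=\rho_1\cdots\rho_{k-1},\quad\beta_j=b_jr_j .
\ee
We join $h^{1/2}$ to $R$ one column at a time. At the $k$th step the matrix $h^{1/2}U$ has,
for $u>0$, the columns $R_j$ for $j<k$, the column $\rho_ke_k+tb_kv_k$ with $0\le t\le1$, and
the columns $\rho_je_j$ for $j>k$. The sheets $j>k$ decouple. On the others, $W$ differs from
$I$ only in the entries
\[
W_{0j}=\beta_j\Pi\quad(0<j<k),\qquad W_{0k}=t\beta_k\Pi,\qquad W_{kk}=1-c\Pi,\quad c=(1-t^2)|b_k|^2,
\]
and their adjoints. On $L^2(0,\infty)$ put
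\[
K_j=\Pi P_j\Pi,\qquad A_k=I-\sum_{0<j\le k}|\beta_j|^2K_j,\qquad
N_k=A_{k-1}-r_k^2=\sum_{0<j<k}|\beta_j|^2\Pi Q_j\Pi .
\]
By (\ref{e0}), the nonzero blocks of $X$ in (\ref{dd}) are
$X_{jk}=-(b_k/r_k)\bar\beta_jQ_j\Pi P_k$, $0<j<k$. So $PWX$ has the single nonzero block
$(PWX)_{0k}=-(b_k/r_k)N_kP_k$.

To find the block $(k,0)$ of $(PWP)^{-1}$, we solve $PWPg=F$ with $F$ on the sheet $0$. The
equations on the sheets $0<j<k$ and $k$ give
\[
g_j=-\bar\beta_jP_j\Pi g_0,\qquad g_k=-t\bar\beta_kP_k\Pi(I-cK_k)^{-1}g_0 .
\]
The equation on the sheet $0$ becomes $M_t(I-cK_k)^{-1}g_0=F$, where
\[
M_t=A_{k-1}(I-cK_k)-t^2|\beta_k|^2K_k=A_{k-1}(I-|b_k|^2K_k)+t^2|b_k|^2N_kK_k .
\]
This operator is invertible because $PWP$ is. The required block is
$-t\bar\beta_kP_k\Pi M_t^{-1}$, and (\ref{dd}) reads
\[
\frac d{dt}\ln d(U)=2t|b_k|^2\re\tr(M_t^{-1}N_kK_k)=\re\tr(M_t^{-1}\dot M_t).
\]
The $k$th step therefore multiplies $d$ by $|\det M_1M_0^{-1}|$.

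Let $\mathcal W(g)=\Pi g(\eta)\Pi$ be the Wiener--Hopf operator, let $I_j$ be the indicator
of $|\eta|<\ka_j^{-1/2}$, and put $\phi=-2\pi\sum_{j<k}\nu_{\ka_j}I_j$,
$\psi=-2\pi\nu_{\ka_k}I_k$. The intervals are nested, so $M_1=A_k=\mathcal W(e^{\phi+\psi})$
and $M_0=\mathcal W(e^\phi)\mathcal W(e^\psi)$. We have
\be\label{HH}
\det\big[\mathcal W(e^{\phi+\psi})\mathcal W(e^\psi)^{-1}\mathcal W(e^\phi)^{-1}\big]
=\exp\tr\big[\mathcal W(\phi\psi)-\mathcal W(\phi)\mathcal W(\psi)\big].
\ee
For $\phi,\psi\in C_0^\infty$ this is the standard consequence of Wiener--Hopf factorization
and the formula $\det(e^Ae^Be^{-A}e^{-B})=\exp\tr(AB-BA)$ of \cite{hh}. In our case $\phi$ is
constant near the support of $\psi$, and
\[
\mathcal W(\phi\psi)-\mathcal W(\phi)\mathcal W(\psi)=\Pi(\phi-\phi(0))(1-\Pi)\psi\Pi .
\]
Here $1-\Pi$ may be replaced by its block between two fixed separated sets of frequencies,
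which is of trace class. The same holds for $e^\phi$ and $e^\psi-1$. Under mollification of
$\phi$ and $\psi$ the remaining factors converge strongly, so (\ref{HH}) persists.

By (\ref{HSmodel}), the trace in (\ref{HH}) equals
\[
4\pi^2\sum_{j<k}\nu_{\ka_j}\nu_{\ka_k}\|Q_j\Pi P_k\|_2^2
=2\sum_{j<k}\nu_{\ka_j}\nu_{\ka_k}L(\ka_j,\ka_k).
\]
Summation over $k$ proves (\ref{ratio}). Together with (\ref{lag}), this proves (\ref{main}).

\section{Asymptotics on the circle and on an arc}
It remains to prove (\ref{circle}) and (\ref{arc}). In this section integrals are over the
circle with the measure $d\theta/2\pi$, and $u_+=\sum_{k>0}u_kz^k$. Let $\mathcal C$ be the
class of real $u$ such that $e^u$ and $e^{-\delta u}$ are integrable for some $\delta>0$.
Formula (\ref{circle}) follows by induction from a version of Basor's localization theorem
\cite{b79}: if $u,v\in\mathcal C$ have disjoint singular supports, then
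\be\label{loc}
\frac{D_n(e^{u+v})}{D_n(e^u)D_n(e^v)}\to\exp[u,v].
\ee
A partition of unity and the bilinearity of $[u,v]$ reduce (\ref{loc}) to two cases: $v$ is
smooth, or $u$ and $v$ have disjoint supports. In each case we show that the limit exists
and is continuous under mollification. As $[u,v]$ is also continuous under mollification,
(\ref{S}) then identifies the limit.

Let $w=e^u$ and $\mathcal D=\exp(u_0/2+u_+)$. Let $\mathcal P_n$ be the orthogonal projection
in $L^2(w)$ onto the polynomials of degree less than $n$. It converges strongly to
$\mathcal P=\mathcal D^{-1}P_+\mathcal D$, where $P_+$ is the Riesz projection. Let
$k_l\in\Ran\mathcal P$ represent the $l$th Taylor coefficient; explicitly,
\[
\mathcal Dk_l=\sum_{0\le j\le l}\overline{(1/\mathcal D)_{l-j}}\,z^j,\qquad l\in\mathbb Z .
\]
Since $1/\mathcal D\in H^{2\delta}$, the norms of $k_l$ grow at most polynomially. By Jensen's
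inequality, this bound is uniform under mollification of $u$, and $\|\mathcal D\|$ does not
increase. Hence $\mathcal D$ and $\mathcal Dk_l$ converge in $L^2$ as the mollification is
removed.

Suppose first that $v$ is smooth, and write $e^v=e^{v_0}|b|^2$, $b=e^{\bar v_+}$. On
polynomials of degree less than $n$, the map $p\mapsto P_+(p/b)$ has determinant $1$. Also
\[
bP_+(p/b)=p+Yp,\qquad Yp=-b(I-P_+)(p/b)=\sum_{j<0\le l}Y_{jl}(p,k_l)_w\,z^j,
\]
with rapidly decreasing $Y_{jl}$. Thus $Y$ is of trace class in $L^2(w)$, and
\[
\frac{D_n(e^vw)}{e^{nv_0}D_n(w)}=\det\big(I+\mathcal P_n(Y+Y^*+Y^*Y)\mathcal P_n\big).
\]
This tends to the same expression with $\mathcal P$. The limit is continuous under
mollification of $u$, because $\mathcal DY\mathcal D^{-1}$ is continuous in trace norm.

Suppose next that the supports are disjoint. Let $A=e^u-1$, let $P$ be the projection in
unweighted $L^2$ with kernel $(1-z^n\bar\zeta^n)/(1-z\bar\zeta)$, and consider the form
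$\mathcal R=A-AP(PwP)^{-1}PA$. It lives on the support of $u$, and
$P\mathcal RP=(PwP)^{-1}PAP$. Define $\mathcal R'$ in the same way from $v$. The ratio in
(\ref{loc}) equals $\det(I-\mathcal RP\mathcal R'P)$. Here $P$ acts only between the two
supports, where $1/(1-z\bar\zeta)$ agrees with a smooth function on $\mathbb T^2$. Expanding
that function in a Fourier series, we bring the ratio to the form
\[
\det(I-r_n\mathcal Kr'_n\mathcal K^*).
\]
The matrix $\mathcal K$ is fixed and rapidly decreasing, and $r_n,r_n'$ are the matrices of
$\mathcal R,\mathcal R'$ on the two families $z^j$ and $z^{n+j}$, $j\in\mathbb Z$. With
$y_j=z^j-k_j$ we have $(PwP)^{-1}PAz^j=\mathcal P_ny_j$, and therefore
\[
\mathcal R(z^j,z^l)=A_{l-j}-(\mathcal P_ny_j,\mathcal P_ny_l)_w,\qquad
\mathcal P_ny_{n+j}=z^{n-1}\overline{\mathcal P_ny_{-1-j}} .
\]
So the entries of $r_n$ are polynomially bounded, uniformly in $n$. Those between the two
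families tend to zero by the Riemann--Lebesgue lemma. The others tend to limits that are
continuous under mollification. The same holds for $r'_n$. This proves (\ref{loc}) and
(\ref{circle}).

\medskip
For the arc we use the exact identity of \cite{k}, valid for any symmetric symbol:
\be\label{K}
D_n(f)=\gamma^{n^2+n}\frac{p_n(1/\gamma)}{p_n(1)}D_n(\hat F),\qquad
\hat F=\frac{F\sin(\theta/2)}{\sqrt{1-\gamma^2\cos^2(\theta/2)}} .
\ee
Here $p_n$ is the orthogonal polynomial of degree $n$ for the weight
$f(2\arccos\gamma x)(1-\gamma^2x^2)^{-1/2}$ on $[-1,1]$. Define $z_0\in(0,1)$ by
$z_0^{1/2}+z_0^{-1/2}=2/\gamma$. Then $\hat F/F$ is a constant multiple of
$|1-z|/|1-z_0z|$. Let $u=\ln g$, which is even, bounded, and smooth near $\theta=0$. By
(\ref{loc}),
\be\label{hat}
D_n(\hat F)\sim D_n(\hat F_0)D_n(g)\exp\big\{[\ln F_0,u]+u_+(z_0)-u_+(1)\big\}.
\ee

Let $q$ and $\tilde q$ be the reversed monic orthogonal polynomials of degree $n$ for the
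weights $w=\hat F_0$ and $e^uw=\hat F$. They have real coefficients. The polynomial
$\tilde q(z)+z^n\tilde q(1/z)$ is orthogonal to $z,\dots,z^{n-1}$, so it is a multiple of
$z^{n/2}p_n(\cos\frac\theta2)$. By Szeg\H o's theory (\cite{sz}, Chapter XII),
\be\label{qlim}
q\to\mathcal D(0)/\mathcal D,\qquad \tilde q\to e^{-u_+}\mathcal D(0)/\mathcal D
\ee
in $L^2(w)$ and inside the disc, where $\mathcal D$ is now the Szeg\H o function of $\hat F_0$.
Moreover $z_0^n\tilde q(1/z_0)\to0$. Hence
$p_n(1/\gamma)/p_n(1)\sim z_0^{-n/2}\tilde q(z_0)/(2\tilde q(1))$, and likewise for $f_0$. By
(\ref{qlim}), $\tilde q(z_0)/q(z_0)\to e^{-u_+(z_0)}$. In view of (\ref{K}) and (\ref{hat}),
formula (\ref{arc}) will follow if
\be\label{one}
\tilde q(1)/q(1)\to e^{-u_+(1)} .
\ee

By the Christoffel--Darboux formula, $\tilde q(1)=\int\tilde q\bar Kw$, where
\[
K(z)=\frac{q(1)}{\|q\|_w^2}\,\frac{q(z)-z^{n+1}q(1/z)}{1-z}.
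\]
By orthogonality, $\int\tilde q\bar Ke^uw=K(0)\|\tilde q\|^2_{e^uw}$. Denoting by $u^0$ the
value of $u$ at $\theta=0$, we obtain
\[
\frac{\tilde q(1)}{q(1)}=\frac1{\|q\|_w^2}\int\tilde q\,(\bar q-z^{-n-1}q)\,
\frac{1-e^{u-u^0}}{1-\bar z}\,w+e^{-u^0}\frac{\|\tilde q\|^2_{e^uw}}{\|q\|_w^2}.
\]
The fraction under the integral is bounded. By (\ref{qlim}) and the Riemann--Lebesgue lemma,
the right side tends to
\[
\int\frac{e^{-u_+}-e^{u_0-u^0+\bar u_+}}{1-\bar z}+e^{u_0-u^0}.
\]
If $1-\bar z$ is replaced by $1-r\bar z$, $0<r<1$, this expression equals $e^{-u_+(r)}$ by
Cauchy's formula. Letting $r\uparrow1$ gives (\ref{one}), and with it (\ref{arc}).

\end{document}
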